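\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}

\title{Dynamical simplices and products of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ibarluc\'ia and Melleray which
describes the sets of invariant probability measures of minimal
homeomorphisms of a Cantor space. The required homeomorphism is obtained as
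an infinite product of involutions. The construction uses no towers, full
groups or dimension groups. It does not use approximate divisibility either,
so it also proves Melleray's theorem that this hypothesis is redundant.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Giordano, Putnam and Skau \cite{GPS}, a minimal homeomorphism
$g$ of a Cantor space $X$ is determined up to orbit equivalence by its set
$K_g$ of invariant Borel probability measures. One would therefore like to
know which sets of measures arise in this way.

The main constraint was found by Glasner and Weiss \cite{GW}. Call a set $K$
of probability measures on $X$ \emph{good} if, whenever two clopen sets
satisfy $\mu(A)<\mu(B)$ for every $\mu\in K$, some clopen $C\subseteq B$
satisfies $\mu(C)=\mu(A)$ for every $\mu\in K$. They showed that $K_g$ is
good when $g$ is minimal, and Akin proved a converse for a single measure.

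\begin{theorem*}[Akin \cite{Akin}]
If $\mu$ is an atomless probability measure with full support on $X$, and
$\{\mu\}$ is good, then $\{\mu\}=K_g$ for some minimal homeomorphism $g$.
\end{theorem*}

Dahl \cite{Dahl} extended this to a class of Choquet simplices which includes
those with finitely many, mutually singular, extreme points. The general case
was settled by Ibarluc\'ia and Melleray \cite{IM}, in the following terms.

\begin{defn*}
A nonempty set $K$ of Borel probability measures on $X$ is a \emph{dynamical
simplex} if:
\begin{itemize}
\item[(D1)] it is compact and convex;
\item[(D2)] its elements are atomless and have full support;
\item[(D3)] it is good;
\item[(D4)] it is \emph{approximately divisible}: given a clopen set $A$, an
integer $n\ge1$ and $\varepsilon>0$, some clopen $C\subseteq A$ satisfies
$\mu(A)-\varepsilon\le n\mu(C)\le\mu(A)$ for every $\mu\in K$.
\end{itemize}
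\end{defn*}

Our purpose is to give a simpler proof of their theorem, which is the
equivalence of (a) and (b) below. That (c) suffices was shown later by
Melleray \cite{M1}.

\begin{theorem}[Ibarluc\'ia--Melleray; Melleray]\label{t:main}
For a nonempty set $K$ of Borel probability measures on a Cantor space $X$,
the following are equivalent.
\begin{itemize}
\item[(a)] $K=K_g$ for some minimal homeomorphism $g$ of $X$.
\item[(b)] $K$ is a dynamical simplex.
\item[(c)] $K$ satisfies {\rm(D1)}, {\rm(D2)} and {\rm(D3)}.
\end{itemize}
\end{theorem}

In \cite{IM}, the homeomorphism is built by cutting and stacking abstract
Kakutani--Rokhlin partitions. Approximate divisibility serves to shrink their
tops and bases. A balancing argument makes the topological full group of $g$
dense in the group $G$ of homeomorphisms preserving every element of $K$. A
second use of approximate divisibility then shows that $G$ preserves no other
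measure. Removing (D4) takes a further tower construction \cite{M1}, and the
refinements in \cite{M2,M3} rely on the lemmas of \cite{IM}. Glasner
\cite{Glasner} recently gave another proof, for Choquet simplices: he
establishes approximate divisibility, constructs a simple dimension group,
and applies the realization theorem of Herman, Putnam and Skau \cite{HPS}.

The proof given here uses a single operation, which folds one clopen set onto
another by an involution in $G$. The main point is
Proposition~\ref{p:positive}: an integer-valued continuous function $f$ with
positive integral for every $\mu\in K$ becomes nonnegative after finitely
many folds. Indeed, folding negative values onto positive ones preserves the
integrals and does not increase the maximum, so the inequality
\[
\mu(\{f>0\})\ \ge\ \frac{1}{\max f}\int f\,d\mu
\]
guarantees a fixed amount of room, however many folds have been made. The
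negative part can thus be absorbed in small pieces, and nothing has to be
divided into equal parts. We take for $g$ the product of all the involutions
used. A measure preserved by $g$ is preserved by each factor, and the
Hahn--Banach theorem then places it in $K$.

Several ingredients come from earlier work. Section~\ref{s:background}
consists of known facts, which we prove again to keep the paper
self-contained. Defining $g$ outside smaller and smaller clopen sets, and
separating a measure from $K$ by an integer-valued function, are both ideas
used in \cite{IM}; the first already appears in \cite{GW}. Our product is
modelled on the classical fact that the transpositions along the edges of a
finite tree multiply to a cycle. Factorizations of a given minimal
homeomorphism into periodic maps and involutions are studied in
\cite[Section~4]{BM}. Finally, passing from comparison of sets to comparison
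of functions has a counterpart for clopen type semigroups, where dynamical
comparison implies almost unperforation \cite{M4}; we do not use that result.

\section{Background and notation}\label{s:background}

We fix a compatible distance $d$ on $X$. The space $\Prob(X)$ of Borel
probability measures carries its compact weak-$*$ topology, and we write
$\mu(f)$ for $\int f\,d\mu$. The set $C(X,\Z)$ of continuous integer-valued
functions is countable. We will use two textbook results:
\begin{itemize}
\item (Krylov--Bogolyubov) Every homeomorphism of a nonempty compact metric
space has an invariant Borel probability measure.
\item (Hahn--Banach) If $K\subseteq\Prob(X)$ is nonempty, compact and convex,
and $\nu\in\Prob(X)\setminus K$, then
$\nu(\varphi)<\min_{\mu\in K}\mu(\varphi)$ for some $\varphi\in C(X,\R)$.
\end{itemize}

We first dispose of (a)$\Rightarrow$(b), by the usual first-return argument
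(see \cite[Lemma~2.5]{GW} and \cite[Section~2]{IM}).

\begin{prop}\label{p:necessary}
If $g$ is a minimal homeomorphism of $X$, then $K_g$ is a dynamical simplex.
\end{prop}

\begin{proof}
The set $K_g$ is nonempty, compact and convex. Its elements are atomless
because all orbits are infinite, and have full support because their supports
are closed and invariant.

Let $A,B$ be clopen and $N\ge1$. Choose a nonempty clopen set $Y$ such that
$Y,gY,\dots,g^{N-1}Y$ are disjoint. Finitely many translates of $Y$ cover
$X$, so the first return time to $Y$ is finite and continuous. Cut $Y$ into
nonempty clopen sets $Y_i$ on which it has a constant value $r_i\ge N$. The
\emph{levels} $g^jY_i$, $0\le j<r_i$, partition $X$, and by cutting finely
enough we may assume that $A$ and $B$ are unions of levels. Say that $a_i$ of
the levels over $Y_i$ lie in $A$, and $b_i$ of them lie in $B$. Then
$\mu(A)=\sum_i a_i\mu(Y_i)$ for all $\mu\in K_g$.

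For (D4), take $N\ge n/\varepsilon$ and form $C$ by choosing, over each
$Y_i$, $\lfloor a_i/n\rfloor$ levels inside $A$. Then
$0\le\mu(A)-n\mu(C)\le n\mu(Y)\le n/N\le\varepsilon$ for all $\mu\in K_g$.

For (D3), suppose that $\mu(A)<\mu(B)$ for all $\mu\in K_g$. Every long
enough orbit segment has more points in $B$ than in $A$. Otherwise, a limit
of uniform measures on longer and longer segments would be an invariant
measure with $\mu(A)\ge\mu(B)$. So for large $N$ we have $a_i<b_i$ for all
$i$, and we form $C$ by choosing, over each $Y_i$, $a_i$ levels inside $B$.
\end{proof}

As (b)$\Rightarrow$(c) is trivial, it remains to prove (c)$\Rightarrow$(a).
\emph{From now on, $K$ is nonempty and satisfies} (D1)--(D3). Let $G$ be the
group of homeomorphisms of $X$ which preserve every $\mu\in K$. For clopen
sets, we write $A\sim B$ if $\mu(A)=\mu(B)$ for all $\mu\in K$, and we say
that $A$ is \emph{$\delta$-small} if $\mu(A)<\delta$ for all $\mu\in K$. By
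compactness and full support, $\min_{\mu\in K}\mu(A)>0$ whenever $A$ is
clopen and nonempty.

The next lemma corresponds to \cite[Propositions~2.5 and~2.7]{IM}.

\begin{lemma}\label{l:basic}
\leavevmode
\begin{enumerate}
\item For every $\delta>0$, each clopen set can be partitioned into finitely
many $\delta$-small clopen sets.
\item If $A\sim B$ are disjoint nonempty clopen sets, some involution
$\tau\in G$ exchanges $A$ and $B$ and fixes every other point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(V_k)$ be clopen sets decreasing to a point $x$. The open sets
$\{\mu:\mu(V_k)<\delta\}$ increase, and they cover $K$ since its elements are
atomless. By compactness, some $V_k$ is $\delta$-small. Hence $X$ is covered
by finitely many $\delta$-small clopen sets, and the claim follows.

(2) Consider pairs of partitions $A=\bigsqcup_i C_i$, $B=\bigsqcup_i D_i$
into nonempty clopen sets with $C_i\sim D_i$; we call $C_i$ and $D_i$
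partners. If $C_i$ is split into nonempty clopen sets $C',C''$, then
$\mu(C')<\mu(D_i)$ for all $\mu\in K$ by full support, so goodness splits
$D_i$ into $D'\sim C'$ and $D''\sim C''$. The same holds with the two sides
exchanged. Starting from $(\{A\},\{B\})$, we thus get a refining sequence of
such pairs whose meshes tend to $0$ on both sides. For $x\in A$, the partners
of the atoms containing $x$ decrease to a point $\phi(x)$. This defines a
homeomorphism $\phi\colon A\to B$ which maps each atom onto its partner.
Every clopen $C\subseteq A$ is a union of atoms of one of the partitions, so
$\phi C\sim C$. Let $\tau$ be $\phi$ on $A$, $\phi^{-1}$ on $B$, and the
identity elsewhere.
\end{proof}

\section{Construction of a chain of folds}\label{s:folds}

\begin{defn}
A \emph{fold} is a triple $(A,B,\tau)$ as in Lemma~\ref{l:basic}(2). A
\emph{chain} is a finite (possibly empty) or infinite sequence of folds
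$(A_n,B_n,\tau_n)_{n\ge1}$ such that $A_n\cup B_n$ is disjoint from $A_i$
whenever $i<n$. Given a chain, we set
\[
T_n=X\setminus(A_1\cup\dots\cup A_n),\qquad
g_n=\tau_1\circ\tau_2\circ\dots\circ\tau_n,
\]
with $T_0=X$ and $g_0=\mathrm{id}$.
\end{defn}

One may think of $A_n$ as being laid on top of $B_n$, and of $T_n$ as the
part of $X$ that remains after $n$ folds. It is never empty, since it
contains $B_n$. The sets $B_n$ are allowed to overlap one another.

Suppose that a chain has length $n$, and that $A,P$ are disjoint nonempty
clopen subsets of $T_n$ with $\mu(A)<\mu(P)$ for all $\mu\in K$. By goodness
and Lemma~\ref{l:basic}(2), we can extend the chain by a fold with
$A_{n+1}=A$ and $B_{n+1}\subseteq P$. We call this \emph{folding $A$
into~$P$}.

\begin{prop}\label{p:positive}
Let $f\in C(X,\Z)$ satisfy $\mu(f)>0$ for all $\mu\in K$. Every finite chain
extends to a finite chain such that $\nu(f)\ge0$ for each $\nu\in\Prob(X)$
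preserved by all of its involutions.
\end{prop}

\begin{proof}
We carry $f$ along the chain, setting $f_0=f$ and
\begin{equation}\label{e:push}
f_n=\begin{cases}
0&\text{on }A_n,\\
f_{n-1}+f_{n-1}\circ\tau_n&\text{on }B_n,\\
f_{n-1}&\text{elsewhere.}
\end{cases}
\end{equation}
Then $f_n\in C(X,\Z)$ vanishes outside $T_n$. Moreover $\nu(f_n)=\nu(f)$
whenever $\nu$ is preserved by $\tau_1,\dots,\tau_n$, and in particular when
$\nu\in K$. So it is enough to extend the chain until $f_m\ge0$. Suppose that
it has length $n$ and that $\min f_n=-k<0$. We will extend it so that
$f_m\ge1-k$; doing this at most $k$ times finishes the proof.

Put $M=\max f_n>0$ and $\delta=\min_{\mu\in K}\mu(f)/M>0$. Partition
$\{f_n<0\}$ into nonempty $\delta$-small clopen sets $A_{n+1},\dots,A_m$. For
$j=n,\dots,m-1$ in turn, we fold $A_{j+1}$ into $P_j=\{f_j>0\}$, maintaining
the following property:
\begin{equation}\label{e:invariant}
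-k\le f_j\le-1\ \text{ on }A_{j+1}\cup\dots\cup A_m,\qquad
1-k\le f_j\le M\ \text{ elsewhere.}
\end{equation}
This is true for $j=n$. If it is true for some $j<m$, then $A_{j+1}$ and
$P_j$ are disjoint subsets of $T_j$, and for all $\mu\in K$ we have
\[
\mu(P_j)\ \ge\ \frac{\mu(f_j)}{M}\ =\ \frac{\mu(f)}{M}\ \ge\ \delta\ >\
\mu(A_{j+1}).
\]
So the fold can be made. It replaces the values on $A_{j+1}$ by $0$, and at
each point of $B_{j+1}\subseteq P_j$ it adds a number in $[-k,-1]$ to a
number in $[1,M]$. Nothing else changes, so \eqref{e:invariant} holds for
$j+1$. For $j=m$, it gives $f_m\ge1-k$.
\end{proof}

The next proposition will make the products $g_n$ converge.

\begin{prop}\label{p:shrink}
Let $\varepsilon>0$. Every chain of finite length $n$ extends to a chain of
some length $m>n$ such that $T_m$ and $g_mT_m$ have diameter at most
$\varepsilon$.
\end{prop}

\begin{proof}
Choose a nonempty clopen $W\subseteq T_n$ such that $W$ and $g_nW$ have
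diameter at most $\varepsilon$. It contains disjoint nonempty clopen sets
$U\sim V$: split $W$ into two nonempty clopen parts, take for $V$ a small
enough piece of the first, and find $U$ in the second by goodness.

Let $\delta=\min_{\mu\in K}\mu(U)$. Cut $T_n\setminus(U\cup V)$ into
$\delta$-small clopen pieces and fold them into $U$, one after the other. End
with a fold $(V,U,\tau_m)$. Then $T_m=U\subseteq W$. Since $\tau_mU=V$, and
$\tau_{n+1},\dots,\tau_{m-1}$ fix $V$ pointwise, we also have
$g_mT_m=g_nV\subseteq g_nW$.
\end{proof}

\section{The infinite product has the prescribed measures}\label{s:limit}

\begin{proof}[Proof of Theorem~\ref{t:main}, {\rm(c)$\Rightarrow$(a)}]
Enumerate the set
\[
F=\{f\in C(X,\Z):\mu(f)>0\text{ for all }\mu\in K\}.
\]
Starting from the empty chain, build an infinite chain as follows: at step
$s\ge1$, apply Proposition~\ref{p:positive} to the $s$-th element of $F$,
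then Proposition~\ref{p:shrink} with $\varepsilon=1/s$.

\smallskip
\emph{The product converges.} If $p\ge n$, then $\tau_{n+1},\dots,\tau_p$ fix
every point outside $T_n$. So $g_p$ agrees with $g_n$ outside $T_n$, and
$g_pT_n=g_nT_n$. Hence, for all $x\in X$,
\[
d(g_px,g_nx)\le\diam(g_nT_n),\qquad d(g_p^{-1}x,g_n^{-1}x)\le\diam(T_n).
\]
Thus $(g_n)$ and $(g_n^{-1})$ converge uniformly, and their limits are
mutually inverse homeomorphisms. The limit $g$ of $(g_n)$ agrees with $g_n$
on $A_n$. Being a uniform limit of elements of $G$, it preserves every
$\mu\in K$; that is, $K\subseteq K_g$.

\smallskip
\emph{Every $\nu\in K_g$ is preserved by every $\tau_n$.} Suppose inductively
that $\tau_1,\dots,\tau_{n-1}$ preserve $\nu$. Then so does $g_{n-1}^{-1}g$,
which agrees with $\tau_n$ on $A_n$. Therefore $\nu(\tau_nE)=\nu(E)$ for all
Borel $E\subseteq A_n$. As $\tau_n$ is an involution which exchanges $A_n$
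with $B_n$ and fixes the other points, it preserves $\nu$.

\smallskip
\emph{We have $K_g=K$.} Let $\nu\in K_g$. By the previous step and the
construction of the chain, $\nu(f)\ge0$ for all $f\in F$. If $\nu\notin K$,
the Hahn--Banach theorem gives, after adding a constant and rescaling, a
function $\varphi\in C(X,\R)$ with $\nu(\varphi)\le-2$ and $\mu(\varphi)\ge2$
for all $\mu\in K$. Rounding a locally constant approximation of $\varphi$,
we find $f\in C(X,\Z)$ with $|f-\varphi|\le1$. Then $f\in F$ and $\nu(f)<0$,
a contradiction.

\smallskip
\emph{The homeomorphism $g$ is minimal.} The closure of any orbit carries a
$g$-invariant probability measure. This measure belongs to $K$, so it has
full support, and the orbit is dense.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. We close with a property of
the homeomorphism built in \cite{IM} which is not part of the theorem and
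which we did not need.

\begin{remark}
Let $[[g]]$ be the group of homeomorphisms which agree locally with powers of
$g$. One can also make $g$ \emph{$K$-saturated}, meaning that whenever
$U\sim V$, some $h\in[[g]]$ maps $U$ onto $V$. For this, we translate the
argument of \cite[Proposition~3.5]{IM} into folds.

Let $f=1_U-1_V$ and, given a chain of length $n$, define $f_n$ by
\eqref{e:push}. Suppose that $k=\max|f_n|>0$. Changing $f$ to $-f$ if needed,
assume that $A=\{f_n=-k\}$ is nonempty, and let $P=\{f_n>0\}$. The continuous
function $k(1_P-1_A)-f_n$ is nonnegative, with integral $k(\mu(P)-\mu(A))$
for $\mu\in K$. By full support, either $A\sim P$, or $\mu(A)<\mu(P)$ for all
$\mu\in K$. In both cases we can add a fold $(A,B,\tau)$ with $B\subseteq P$.
It removes the value $-k$, and the new values lie in $[1-k,0]$. After at most
$2k$ such folds we reach $f_m=0$. We insert these folds in the construction,
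for each of the countably many pairs $U\sim V$.

Since $\tau_n$ agrees with $g_{n-1}^{-1}g$ on $A_n$ and with its inverse on
$B_n$, induction gives $\tau_n\in[[g]]$ for all $n$. Given $U\sim V$, take
$m$ with $f_m=0$. Let $p_i$ be $\tau_i$ on $A_i$ and the identity elsewhere,
and put $\pi=p_m\circ\dots\circ p_1$. By \eqref{e:push}, $f_m(y)$ is the sum
of $f$ over $\pi^{-1}(y)$, so each fibre of $\pi$ has as many points in $U$
as in $V$. Take a clopen partition of $X$ such that $U$ and $V$ are unions of
atoms and $\pi$ agrees on each atom $C$ with an element of $[[g]]$. Let $Y$
be an atom of the partition of $\pi(X)$ generated by the sets $\pi(C)$. Each
nonempty set $C\cap\pi^{-1}(Y)$ is mapped bijectively onto $Y$ by $\pi$, so
as many of these sets lie in $U$ as in $V$. Permuting them along the fibres
of $\pi$, for each $Y$, gives $h\in[[g]]$ with $hU=V$.
\end{remark}

\end{document}
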